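\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\sO{\mathscr{O}}
\newcommand\sL{\mathscr{L}}
\newcommand\sH{\mathscr{H}}
\newcommand\sD{\mathscr{D}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\mathfrak{d}}
\newcommand\ff{\mathfrak{f}}
\newcommand\loc{\operatorname{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Bounded variation of stochastic representations]{Bounded variation of stochastic representations for degenerate elliptic and parabolic boundary value and obstacle problems}
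\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Feynman--Kac solution of the Dirichlet problem for a second-order operator with non-negative characteristic form has bounded variation. The second-order coefficients are $C^{1,1}$ and non-negative definite on $\RR^d$, the drift is Lipschitz, the domain is Lipschitz with a uniform exterior sphere condition, and, in the elliptic case, the killing rate is large. No ellipticity, bracket condition, barrier or condition at characteristic boundary points is assumed. The solution is continuous outside a set of $\sigma$-finite $(d-1)$-dimensional measure and is Lipschitz in $L^1$ with respect to the coefficients. On $C^2$ domains, Fichera's boundary value problem is well posed in $BV$, with no condition on how the portions of the boundary meet. Solutions of obstacle problems also have bounded variation, and their contact sets have locally finite perimeter under the usual non-degeneracy condition on the obstacle.
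\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Feynman--Kac formula proposes a solution to the Dirichlet problem for any diffusion operator, however degenerate, but it does not say how regular that solution is. If the diffusion can graze the boundary, then its exit time is a discontinuous function of the starting point, and smooth data can produce a solution with interior jumps. The classical regularity theory \cite{KN,OR} imposes hypotheses that exclude grazing. We determine what regularity remains without them.

Let $\sO\subset\RR^d$ be a bounded domain and let
\begin{equation}\label{eq:A}
Lv:=\tfrac12a^{ij}v_{x_ix_j}+b^iv_{x_i},\qquad Av:=rv-Lv,
\end{equation}
where the symmetric matrix $a(x)$ is only non-negative definite. We study the \emph{elliptic boundary value problem}
\begin{equation}\label{eq:BVP}
Au=f\quad\hbox{on }\sO,
\end{equation}
the \emph{elliptic obstacle problem}
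\begin{equation}\label{eq:OP}
\min\{Au-f,\,u-\psi\}=0\quad\hbox{on }\sO,
\end{equation}
and their parabolic analogues on $Q:=(0,T)\times\sO$. In each case $u=g$ is prescribed on the part of the boundary through which the process exits.

Our starting point is the work of Feehan and Pop \cite{FP} on these problems for the Heston operator, which is strictly elliptic in the interior of the half-plane. They point to two further problems: broader classes of degenerate processes, and barrier options whose terminal and boundary data do not match. Here the operator may degenerate anywhere and in any manner, and the data need not match.

\subsection{Applications}
The operator \eqref{eq:A} is degenerate whenever a model has more state variables than sources of noise. Examples are Asian options, path-dependent volatility, perfectly correlated factors and the Langevin equation. Our results show that prices of knock-out options in such models have bounded variation, and that the exercise region of an American-style option has a rectifiable reduced boundary of locally finite area. They also give convergence rates for elliptic regularization and for simulated exit times.

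\subsection{Summary of main results}
Let $\sigma:\RR^d\to\RR^{d\times m}$ have columns $\sigma_k$, and set
\[
a:=\sigma\sigma^\top,\qquad c:=\sum_k(\sigma_k\cdot\nabla)\sigma_k,\qquad V_k:=\sigma_k\cdot\nabla.
\]

\begin{assump}[Coefficients]\label{as:coef}
The pair $(\sigma,b)$ is \emph{$\Lambda$-admissible} for some $\Lambda\ge1$. This means that $\sigma$, $b$ and $c$ have norm at most $\Lambda$ in $W^{1,\infty}(\RR^d)$, and $a$ has norm at most $\Lambda$ in $W^{2,\infty}(\RR^d)$.
\end{assump}

By Lemma \ref{lem:sqrt}, \emph{every} non-negative definite $a\in W^{2,\infty}(\RR^d)$ and every $b\in W^{1,\infty}(\RR^d)$ give an admissible pair $(\sqrt a,b)$.

\begin{assump}[Domain]\label{as:dom}
The set $\sO$ is a bounded Lipschitz domain, and there is an $R>0$ such that every point outside $\sO$ lies in a closed ball of radius $R$ disjoint from $\sO$.
\end{assump}

Bounded convex domains and bounded $C^{1,1}$ domains qualify. Let $X^x$ solve
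\[
dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s,\qquad X_0=x,
\]
and let $\dd(x):=\dist(x,\sO)-\dist(x,\sO^c)$ be the signed distance. We put
\[
\tau^x:=\inf\{s\ge0:X_s^x\notin\sO\},\qquad M_t^x:=\max_{s\le t}\dd(X^x_s).
\]
Primes denote the objects attached to a second $\Lambda$-admissible pair $(\sigma',b')$, driven by the same Brownian motion, and
\[
\Delta:=\|\sigma-\sigma'\|_\infty+\|b-b'\|_\infty+\|c-c'\|_\infty.
\]

\subsubsection{Exit times}
The other results rest on the following estimate.

\begin{thm}[Stability of exit times]\label{thm:exit}
There are constants $r_0=r_0(d,m,\Lambda)>0$ and $C=C(d,m,\Lambda,\sO)$ such that, for all $t\ge0$, $z\in\RR^d$ and $0<\delta\le1$,
\begin{gather}
\int_{\RR^d}\EE\bigl|\one_{\{\tau^x>t\}}-\one_{\{\tau'^{\,x+z}>t\}}\bigr|\,dx\le Ce^{r_0t}(|z|+\Delta),\label{eq:exit}\\
\int_{\RR^d}\PP\bigl(|M_t^x|\le\delta\bigr)\,dx\le Ce^{r_0t}\delta.\label{eq:graze}
\end{gather}
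\end{thm}

In particular, the random set $\{x:\tau^x>t\}$ has finite expected perimeter.

\begin{cor}[Simulation of exit times]\label{cor:euler}
Let $\tau^x_h$ be the first grid time at which the Euler scheme with step $h\le1$ lies outside $\sO$. For all $T>0$ and $\gamma<1/2$,
\[
\int_\sO\EE|\tau^x\wedge T-\tau_h^x\wedge T|\,dx=O(h^\gamma).
\]
\end{cor}

\subsubsection{Elliptic boundary value problems}
Throughout, $f,\psi\in W^{1,\infty}(\RR^d)$ and $g\in W^{2,\infty}(\RR^d)$, with $\psi\le g$ on $\partial\sO$. For a stopping time $\theta\le\infty$, put
\[
J(x,\theta):=\EE\Bigl[\int_0^{\theta\wedge\tau}e^{-rs}f(X_s)\,ds+e^{-r\tau}g(X_\tau)\one_{\{\tau\le\theta\}}+e^{-r\theta}\psi(X_\theta)\one_{\{\theta<\tau\}}\Bigr],
\]
where $X=X^x$ and $\tau=\tau^x$, and terms evaluated at infinite times are zero. The stochastic representations for \eqref{eq:BVP} and \eqref{eq:OP} are
\[
u^*(x):=J(x,\infty),\qquad v^*(x):=\sup_\theta J(x,\theta).
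\]

\begin{thm}[Regularity and stability]\label{thm:BV}
Let $r>r_0$, and let $u$ be either $u^*$ or $v^*$.
\begin{enumerate}
\item There is a set $E\subset\sO$ of $\sigma$-finite $\sH^{d-1}$-measure, independent of $f$, $g$, $\psi$ and $r$, such that $u$ is continuous at every point of $\sO\setminus E$.
\item The function $u$ belongs to $BV(\sO)$, and
\begin{equation}\label{eq:stab}
|Du|(\sO)\le C,\qquad\|u-u'\|_{L^1(\sO)}\le C\Delta.
\end{equation}
\end{enumerate}
Here $C$ depends only on $d,m,\Lambda,\sO,r$ and the norms of the data.
\end{thm}

Applied to the pairs $((\sigma,0),b)$ and $((\sigma,\eps I),b)$, the theorem shows that the elliptic regularization $A_\eps:=A-\frac12\eps^2\sum_i\partial_{x_i}^2$ converges in $L^1$ at rate $\eps$.

When $\partial\sO$ is $C^2$, with inward unit normal $n$, Fichera's function is $\ff:=(b-\frac12\dv a)\cdot n$. Boundary values are prescribed only on $\Sigma_2\cup\Sigma_3$, where
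\[
\Sigma_3:=\{x\in\partial\sO:an\cdot n>0\},\qquad\Sigma_2:=\{x\in\partial\sO:an\cdot n=0,\ \ff<0\}.
\]

\begin{thm}[Existence and uniqueness in $BV$]\label{thm:fichera}
Let $\partial\sO$ be $C^2$ and let $r>r_0$. There is exactly one $u\in BV(\sO)\cap L^\infty(\sO)$ such that $V_ku\in L^2_{\loc}(\sO)$ for all $k$, equation \eqref{eq:BVP} holds in the sense of distributions, and the trace of $u$ equals $g$ almost everywhere on $\Sigma_2\cup\Sigma_3$. This solution is $u^*$.
\end{thm}

\begin{rmk}[Sharpness]
Take $a=0$, $f=1$ and $g=0$.
\begin{enumerate}
\item If $\sO=\{1<|x|<2\}\subset\RR^2$ and $b=e_1$, then $u^*=(1-e^{-r\tau})/r$ jumps across the segments $\sO\cap\{x_1<0,\ x_2=\pm1\}$. So $BV$ cannot be replaced by $W^{1,1}$, and $E$ can have positive $\sH^{d-1}$-measure.
\item If $\sO=(-1,1)$ and $b=0$, then the solution for $A_\eps$ differs from $u^*$ by $r^{-1}\cosh(\sqrt{2r}\,x/\eps)/\cosh(\sqrt{2r}/\eps)$. So the rate $\eps$ is optimal.
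\item Let $b=e_1$, and remove from $(0,1)^2$ the closed discs with centers $(1/2,2^{-j})$ and radii $4^{-j}$, for $j\ge3$. This domain has finite perimeter and an exterior ball at every boundary point. Each disc creates a jump whose length and height are bounded below, so $u^*\notin BV$. Some uniformity in Assumption \ref{as:dom} is therefore needed.
\end{enumerate}
\end{rmk}

\subsubsection{Elliptic obstacle problems}

\begin{thm}[Finite perimeter of the contact set]\label{thm:FB}
Let $r>r_0$, and suppose that $\psi\in C^{2,1}_{\loc}(U)$ for an open set $U\subset\sO$. Then
\begin{equation}\label{eq:EEP}
Av^*-f=(A\psi-f)\one_{\{v^*=\psi\}}\ge0
\end{equation}
in the sense of distributions on $U$, and $Av^*\in BV_{\loc}(U)$. In particular, $\{v^*=\psi\}$ has locally finite perimeter in $U\cap\{A\psi>f\}$.
\end{thm}

\subsubsection{Parabolic terminal/boundary value and obstacle problems}
Let $r\in\RR$ be arbitrary, and let $g_T\in W^{1,\infty}(\RR^d)$ be a terminal payoff. It need \emph{not} agree with $g$ on $\partial\sO$. With $H:=T-t$, define
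\begin{multline*}
J_p(t,x,\theta):=\EE\Bigl[\int_0^{\theta\wedge\tau\wedge H}e^{-rs}f(X_s)\,ds+e^{-r\theta}\psi(X_\theta)\one_{\{\theta<\tau\wedge H\}}\\
+\one_{\{\theta\ge\tau\wedge H\}}\bigl(e^{-r\tau}g(X_\tau)\one_{\{\tau\le H\}}+e^{-rH}g_T(X_H)\one_{\{\tau>H\}}\bigr)\Bigr].
\end{multline*}
Let $u_p^*:=J_p(\cdot,\cdot,\infty)$ and $v_p^*:=\sup_\theta J_p(\cdot,\cdot,\theta)$.

\begin{thm}[Parabolic problems]\label{thm:par}
Let $u$ be either $u_p^*$ or $v_p^*$.
\begin{enumerate}
\item The estimates \eqref{eq:stab} hold for $u(t,\cdot)$, uniformly in $t\in[0,T]$.
\item If $g_T$ is semiconvex near $\bar\sO$, then $u\in BV(Q)$.
\item If, in addition, $g_T\ge\psi$ on $\sO$ and $\psi\in C^{2,1}_{\loc}(U)$ for an open set $U\subset\sO$, then
\[
-\partial_tv_p^*+Av_p^*-f=(A\psi-f)\one_{\{v_p^*=\psi\}}\ge0\quad\hbox{on }(0,T)\times U.
\]
The right-hand side is locally in $BV$, and $\{v_p^*=\psi\}$ has locally finite perimeter in $(0,T)\times(U\cap\{A\psi>f\})$.
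\end{enumerate}
\end{thm}

The payoffs of puts, calls and basket options are semiconvex.

\subsection{Survey of previous results}

\subsubsection{Boundary value problems}
Fichera \cite{Fi} formulated the problem on $\Sigma_2\cup\Sigma_3$. Ole\u\i nik constructed bounded weak solutions, and proved uniqueness under a condition on the relative boundary of $\Sigma_2$; see \cite{OR}, and also \cite{PS}. Stroock and Varadhan \cite{SV} developed the stochastic representation in the generality considered here, including continuity almost everywhere. Estimates for derivatives, such as those in \cite{KN,OR,Zh}, need separation of the boundary portions or a barrier. For recent work on hypoelliptic boundary value problems, see \cite{FH,RR}.

Bounded variation estimates are classical for degenerate parabolic Cauchy problems \cite{VH} and for first-order equations in domains \cite{BLN}. Wu and Zhao \cite{WZ} obtained them for quasilinear Dirichlet problems under structural hypotheses. These are the closest precedents for Theorem \ref{thm:BV} known to us. We know of no earlier quantitative regularity theorem valid for all the operators and domains above. Convergence rates of order $1/2$ for simulated exit times and killed diffusions are proved in \cite{BGG,GM} for non-characteristic boundaries. Corollary \ref{cor:euler} removes that condition, at the price of averaging over the starting point and an arbitrarily small loss in the exponent.

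\subsubsection{Obstacle problems}
Theorem \ref{thm:FB} extends the theorem of Br\'ezis and Kinderlehrer \cite{BK} from elliptic operators to arbitrarily degenerate ones. The recent free boundary theory in \cite{Bo,JKO,Ny} gives finer information near suitable points, for operators of Kolmogorov type.

\subsubsection{Method}
We double the variables, following Kru\v zkov and Kuznetsov \cite{Kr,Ku}; see \cite{CK} for variable diffusion coefficients. The main step is the treatment of the boundary. We view killing as repeated intersection with $\sO$, and we use a non-local, two-set form of the classical fact that intersecting with a convex set decreases perimeter. The error caused by the curvature of $\partial\sO$ is proportional to the volume killed. Its sum over all times is bounded, however the process approaches the boundary.

\subsection{Further work}
Assumption \ref{as:coef} requires $a$ to be non-negative on a full neighborhood of $\bar\sO$. It covers the Heston operator, including correlations $\pm1$, on domains whose closure lies in the open half-plane. It does not cover the zero-variance boundary studied in \cite{FP}, and we have not proved Theorem \ref{thm:exit} there.

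\subsection{Outline of the article}
In \S\ref{sec:two} we study the two-point motion, and in \S\ref{sec:exit} we prove Theorem \ref{thm:exit}. The elliptic boundary value problem, the elliptic obstacle problem and the parabolic problems are treated in \S\S\ref{sec:BVP}, \ref{sec:OP} and \ref{sec:par}. Two auxiliary lemmas are proved in the appendices.

\subsection{Notation and conventions}
The Assumptions are in force throughout. Constants $C_0$ depend only on $d,m,\Lambda$, while constants $C$ may also depend on $\sO$ and the data. We increase $r_0$ finitely many times, always in terms of $d,m,\Lambda$. The filtration satisfies the usual conditions and carries the extra Brownian motions used for regularization. We take $X^x_s$ continuous in $(s,x)$. An asterisk on an operator denotes its formal adjoint, and $|Vw|^2:=\sum_k|V_kw|^2$.

\section{Properties of the two-point motion}\label{sec:two}
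The Burkholder--Davis--Gundy and Gronwall inequalities give
\begin{equation}\label{eq:gron}
\EE\sup_{s\le t}|X_s^x-X_s'^{\,y}|^2\le C_0e^{C_0t}(|x-y|+\Delta)^2.
\end{equation}
The pair $(X^x,X'^{\,y})$ is a Markov process with generator
\[
\sL=L_x+L'_y+\sum_k\sigma_{ik}(x)\sigma'_{jk}(y)\,\partial_{x_i}\partial_{y_j}.
\]
Let $\eta$ be the probability density proportional to $(1+|z|^2)^{-d-1}$, and put $\eta_\eps(z):=\eps^{-d}\eta(z/\eps)$. Then
\begin{equation}\label{eq:eta}
\int|z|\eta_\eps(z)\,dz\le C_0\eps,\qquad|\nabla^j\eta_\eps(z)|\le C_0\frac{\eta_\eps(z)}{(\eps+|z|)^j}\quad(j=1,2).
\end{equation}
Inside double integrals, $\eta_\eps$ stands for $\eta_\eps(x-y)$.

\begin{lem}\label{lem:kernel}
If $0<\eps\le1$, $\Delta\le\eps$ and $\chi\in C^2(\RR^{2d})$, then, almost everywhere,
\[
|\sL^*(\chi\eta_\eps)|\le C_0\bigl(|\chi|+|\nabla\chi|+|\nabla^2\chi|\bigr)\eta_\eps.
\]
\end{lem}

\begin{proof}
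Evaluate unprimed coefficients at $x$ and primed ones at $y$, and put $e_k:=\sigma_k-\sigma_k'$. Using $\dv a=c+\sum_k\sigma_k\dv\sigma_k$, we find
\begin{align*}
\sL^*\eta_\eps={}&\tfrac12\sum_k\nabla^2\eta_\eps(e_k,e_k)\\
&+\Bigl((c-c')-(b-b')+\sum_k(\dv\sigma_k+\dv\sigma_k')e_k\Bigr)\cdot\nabla\eta_\eps\\
&+\Bigl(\tfrac12\partial_{ij}a^{ij}+\tfrac12\partial_{ij}a'^{ij}+\sum_k\dv\sigma_k\dv\sigma_k'-\dv b-\dv b'\Bigr)\eta_\eps.
\end{align*}
Each of $|e_k|$, $|b-b'|$ and $|c-c'|$ is at most $C_0(\eps+|x-y|)$, so \eqref{eq:eta} gives $|\sL^*\eta_\eps|\le C_0\eta_\eps$. For general $\chi$, the only additional term containing a derivative of $\eta_\eps$ is
\[
\sum_k(\sigma_k\cdot\nabla_x\chi+\sigma_k'\cdot\nabla_y\chi)(e_k\cdot\nabla\eta_\eps),
\]
and it is bounded by $C_0|\nabla\chi|\eta_\eps$.
\end{proof}

\begin{lem}\label{lem:dual}
If $0<\eps\le1$ and $\Delta\le\eps$, then for every Borel function $w\ge0$ on $\RR^{2d}$,
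\begin{equation}\label{eq:dual}
\iint\eta_\eps\,\EE w(X_t^x,X_t'^{\,y})\,dx\,dy\le e^{C_0t}\iint\eta_\eps\,w\,dx\,dy.
\end{equation}
In particular, $\int\EE w(X_t^x)\,dx\le e^{C_0t}\int w\,dx$ for Borel $w\ge0$ on $\RR^d$.
\end{lem}

\begin{proof}
It suffices to treat non-negative $w\in C_c^\infty$. Add an independent Brownian motion, multiplied by $\kappa\in(0,\eps]$, to each of the $2d$ coordinates. The resulting generator $\sL_\kappa$ is uniformly elliptic with bounded Lipschitz coefficients. Hence $v(t):=e^{t\sL_\kappa}w\ge0$ is a classical solution, with derivatives up to second order bounded on finite time intervals.

Put $\phi:=\exp(-\sqrt{1+|x|^2/j^2})\,\eta_\eps$ for $j\ge1$. This function is integrable on $\RR^{2d}$. By Lemma \ref{lem:kernel} and \eqref{eq:eta}, we have $|\sL_\kappa^*\phi|\le C_0\phi$. Integration by parts gives $\frac{d}{dt}\iint\phi v\le C_0\iint\phi v$. Apply Gronwall's inequality, then let $\kappa\to0$ and $j\to\infty$, using Fatou's lemma. The last assertion is the case where $w$ does not depend on $y$.
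\end{proof}

\section{Exit times}\label{sec:exit}
Let $\mathscr{C}:=\{y:\dist(y,\sO)\ge R\}$ be the set of centers of exterior balls, and put $\ell(x):=\dist(x,\mathscr{C})$. By Assumption \ref{as:dom},
\begin{equation}\label{eq:ell}
\sO=\{\ell>R\},\qquad\dist(x,\sO^c)=(\ell(x)-R)^+.
\end{equation}
The next lemma is the key step. Roughly speaking, each pair of points is charged to whichever member lies further outside $\sO$, and each point is charged for at most about half of its pairs.

\begin{lem}[Intersection with $\sO$]\label{lem:cut}
Let $I^x$ and $I'^{\,y}$ be jointly measurable families of $\{0,1\}$-valued random variables. Suppose that $p(x):=\EE I^x$ and $p'(y):=\EE I'^{\,y}$ are integrable on $\RR^d$. Then
\begin{multline*}
\iint\eta_\eps\,\EE\bigl|\one_\sO(x)I^x-\one_\sO(y)I'^{\,y}\bigr|\le\iint\eta_\eps\,\EE|I^x-I'^{\,y}|\\
+\frac{C_0\eps}{R}\int_{\sO^c}(p+p')+\int_{\{\ell\le R/2\}}(p+p').
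\end{multline*}
\end{lem}

\begin{proof}
Put $q(x,y):=\EE[I^xI'^{\,y}]$, so that $q\le p(x)\wedge p'(y)$ and $\EE|I^x-I'^{\,y}|=p(x)+p'(y)-2q$. The difference of the two double integrals equals
\begin{equation}\label{eq:diff}
-\int_{\sO^c}(p+p')+2\iint_{(\sO\times\sO)^c}\eta_\eps\,q.
\end{equation}
Let $(x,y)\notin\sO\times\sO$. If $\ell(x)\le\ell(y)$, then $x\notin\sO$ by \eqref{eq:ell}, and we use $q\le p(x)$. Otherwise $y\notin\sO$, and we use $q\le p'(y)$. Thus \eqref{eq:diff} is at most
\[
\int_{\sO^c}(2\Theta-1)(p+p'),\quad\hbox{where}\quad\Theta(x):=\int_{\{\ell(y)\ge\ell(x)\}}\eta_\eps(x-y)\,dy\le1.
\]
Suppose that $\ell(x)>R/2$. Let $x_0\in\mathscr{C}$ be nearest to $x$, and put $\nu:=(x_0-x)/\ell(x)$. If $\ell(x+z)\ge\ell(x)$, then $|x+z-x_0|\ge\ell(x)$, and so $z\cdot\nu\le|z|^2/R$. This inequality holds on a fraction at most $\frac12+C_0s/R$ of the sphere $\{|z|=s\}$. Since $\eta_\eps$ is radial, \eqref{eq:eta} gives $\Theta(x)\le\frac12+C_0\eps/R$.
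\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
The case $t=0$ is elementary, so fix $t>0$. For an open set $\sD$, let $S^x(\sD)$ be the indicator of the event that $X^x_{st}\in\sD$ for every dyadic rational $s\in[0,1]$. Write $S^x:=S^x(\sO)$.

\setcounter{step}{0}
\begin{step}[The estimate in doubled variables]
Let $0<\eps\le1$, $\Delta\le\eps$ and $h:=2^{-N}t\le1$. Let $I_j^x$ be the indicator that $X^x_{ih}\in\sO$ for $1\le i\le j$, with $I_0^x:=1$. Put $p_j(x):=\EE I_j^x$ and
\[
\Phi_j:=\iint\eta_\eps\,\EE\bigl|\one_\sO(x)I_j^x-\one_\sO(y)I_j'^{\,y}\bigr|.
\]
Since $\sO$ has finite perimeter, $\Phi_0\le C\eps$. For $j\ge1$, the Markov property at time $h$ and Lemma \ref{lem:dual} give
\[
\iint\eta_\eps\,\EE|I_j^x-I_j'^{\,y}|\le e^{C_0h}\Phi_{j-1},\qquad\int_{\RR^d}p_j\le e^{C_0h}\int_\sO p_{j-1}.
\]
The second inequality shows that the killed volumes telescope:
\[
\sum_{j=1}^{2^N}\int_{\sO^c}p_j\le\sum_{j=1}^{2^N}\Bigl(e^{C_0h}\int_\sO p_{j-1}-\int_\sO p_j\Bigr)\le C_0(1+t)|\sO|.
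\]
If $\ell(x)\le R/2$, then $\dist(x,\sO)\ge R/2$, and
\[
p_j(x)\le\PP\bigl(|X_h^x-x|\ge\dist(x,\sO)\bigr)\le C_0h^{d+2}\dist(x,\sO)^{-2d-4}.
\]
Hence $\int_{\{\ell\le R/2\}}p_j\le Ch^2$. The same bounds hold for $p_j'$. Lemma \ref{lem:cut} yields
\[
\Phi_j\le e^{C_0h}\Phi_{j-1}+C\eps\int_{\sO^c}(p_j+p_j')+Ch^2,
\]
and so $\Phi_{2^N}\le Ce^{C_0t}(\eps+h)$. Letting $N\to\infty$, we obtain
\begin{equation}\label{eq:doubled}
\iint\eta_\eps\,\EE|S^x-S'^{\,y}|\,dx\,dy\le Ce^{C_0t}\eps.
\end{equation}
\end{step}

\begin{step}[Removal of the kernel]
We claim that
\begin{equation}\label{eq:S}
\int\EE|S^x-S'^{\,x+z}|\,dx\le Ce^{C_0t}(|z|+\Delta).
\end{equation}
The left-hand side is at most $2|\sO|$, so we may assume that $\eps:=|z|+\Delta\in(0,1]$. Integrate the inequality
\[
|S^x-S'^{\,x+z}|\le|S^x-S'^{\,y}|+|S'^{\,x+z}-S'^{\,y}|
\]
against $\eta_\eps(x-y)$. Apply \eqref{eq:doubled} to the first term. For the second, use $\eta_\eps(x-y)\le C_0\eta_\eps(x+z-y)$ and apply \eqref{eq:doubled} with both pairs equal to $(\sigma',b')$.
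\end{step}

\begin{step}[Perturbation of the domain]
A bounded Lipschitz domain admits a field $\xi\in C_c^\infty(\RR^d;\RR^d)$ which points outward, uniformly transversally to the boundary \cite[Lemma 1.5.1.9]{Gr}. Put $\Psi_\pm(x):=x\pm\delta\xi(x)$. In local graph coordinates one sees that there is a $c_0>0$ such that, for all small $\delta>0$, the maps $\Psi_\pm$ are diffeomorphisms of $\RR^d$ and
\[
\{\dd<c_0\delta\}\subset\Psi_+(\sO),\qquad\Psi_-(\sO)\subset\{\dd\le-c_0\delta\}.
\]
By continuity of the paths,
\begin{equation}\label{eq:sandwich}
\one_{\{|M_t^x|<c_0\delta\}}\le S^x(\Psi_+(\sO))-S^x(\Psi_-(\sO)).
\end{equation}
Let $\Psi$ be either map, and let $\Xi:=\Psi^{-1}$. By It\^o's formula, $X'^{\,y}:=\Xi(X^{\Psi(y)})$ is the diffusion with coefficients
\begin{gather*}
\sigma'=(\nabla\Xi\,\sigma)\circ\Psi,\qquad b'=(\nabla\Xi\,b+\tfrac12a^{ij}\Xi_{x_ix_j})\circ\Psi,\\
c'=(\nabla\Xi\,c+a^{ij}\Xi_{x_ix_j})\circ\Psi.
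\end{gather*}
For small $\delta$, this pair is $2\Lambda$-admissible and $\Delta\le C\delta$. Moreover, $S^{\Psi(y)}(\Psi(\sO))=S'^{\,y}$ and $\det\nabla\Psi=1+O(\delta)$. A change of variables and \eqref{eq:S} give
\[
\Bigl|\int\EE S^x(\Psi(\sO))\,dx-\int\EE S^x\,dx\Bigr|\le Ce^{C_0t}\delta.
\]
Together with \eqref{eq:sandwich}, this proves \eqref{eq:graze} for small $\delta$. For the remaining $\delta\le1$ the bound is trivial, because $M_t^x\ge\dd(x)$.
\end{step}

Finally, $S^x=\one_{\{\tau^x>t\}}$ unless $M_t^x=0$. By \eqref{eq:graze}, this event is null for almost every $x$. The same holds for $X'$, so \eqref{eq:S} is \eqref{eq:exit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Let $X^h$ be the piecewise constant Euler scheme, and let $\gamma<\gamma'<1/2$. The standard strong error bound states that all moments of $h^{-\gamma'}\sup_{s\le T}|X_s-X^h_s|$ are bounded, uniformly in $x$ and $h$. So the supremum exceeds $h^\gamma$ with probability $O(h)$. If it does not, and if $|M_t^x|>h^\gamma$ for a given $t\le T$, then $\one_{\{\tau^x>t\}}=\one_{\{\tau_h^x>t\}}$. Apply \eqref{eq:graze} and integrate over $t\le T$.
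\end{proof}

\section{Elliptic boundary value problem}\label{sec:BVP}
We first reduce the regularity of the value functions to that of the exit time.

\begin{lem}\label{lem:compare}
Let $r>r_0$, and let $u$ be $u^*$ or $v^*$. For all $x,y\in\RR^d$,
\[
|u(x)-u'(y)|\le C\bigl(|x-y|+\Delta+\EE I\bigr),
\]
where
\[
I:=\int_0^\infty e^{-rs}\bigl|\one_{\{\tau^x>s\}}-\one_{\{\tau'^{\,y}>s\}}\bigr|\,ds.
\]
\end{lem}

\begin{proof}
We omit the starting points. Put $\varrho:=\tau\wedge\tau'$ and
\[
N:=\sup_{s\ge0}e^{-rs}|X_s-X_s'|+\int_0^\infty e^{-rs}|X_s-X_s'|\,ds.
\]
By \eqref{eq:gron}, $\EE N\le C(|x-y|+\Delta)$. Let $G:=g+K(\ell^2-R^2)^+$. Since $\psi\le g$ on $\partial\sO$, we can use \eqref{eq:ell} to choose $K$ so that $G\ge\psi$ on $\sO$. Also $G=g$ on $\sO^c$, and $G-g\le C\dist(\cdot,\sO^c)$.

The function $\ell^2-|x|^2$ is concave. We may therefore mollify $g+K(\ell^2-R^2)$, which equals $G$ on $\bar\sO$, and apply It\^o's formula. For a stopping time $\vartheta\le\tau$ and an event $B\in\mathscr{F}_\varrho$ on which $\vartheta\ge\varrho$, this gives
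\begin{equation}\label{eq:super}
\EE\bigl[e^{-r\vartheta}G(X_\vartheta);B\bigr]\le\EE\bigl[e^{-r\varrho}G(X_\varrho);B\bigr]+C\,\EE I.
\end{equation}
Similarly, since $g\in W^{2,\infty}$,
\begin{equation}\label{eq:sub}
\EE\bigl[e^{-r\tau'}g(X'_{\tau'});B\bigr]\ge\EE\bigl[e^{-r\varrho}g(X'_\varrho);B\bigr]-C\,\EE I.
\end{equation}

Given a stopping time $\theta$, let $B:=\{\theta\ge\varrho\}$. Define $\theta':=\infty$ on $B$ and $\theta':=\theta$ off $B$. We compare the reward of $\theta$ for $X$ with that of $\theta'$ for $X'$. The running rewards differ by at most $C(N+I)$. Off $B$, the final rewards differ by at most $CN$. On $B$, the final reward for $X$ is at most $e^{-r\vartheta}G(X_\vartheta)$ with $\vartheta:=\theta\wedge\tau$, while that for $X'$ is $e^{-r\tau'}g(X'_{\tau'})$. If $\varrho<\infty$, then one of $X_\varrho$ and $X'_\varrho$ lies outside $\sO$, and so
\[
G(X_\varrho)-g(X'_\varrho)\le C|X_\varrho-X'_\varrho|.
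\]
By \eqref{eq:super} and \eqref{eq:sub}, we conclude that $J(x,\theta)\le J'(y,\theta')+C\,\EE[N+I]$. Note that $\theta'=\infty$ if $\theta=\infty$. Exchanging the two processes finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
For positive rationals $t$ and $p\le1$, let
\[
E_{t,p}:=\{x\in\sO:\PP(M_t^x=0)\ge p\},
\]
and let $E$ be the union of these sets. If $x\in E_{t,p}$ and $|y-x|<s$, then \eqref{eq:gron} gives $\PP(|M_t^y|\le Ks)\ge p/2$, for a constant $K$ independent of $x$, $y$ and $s$. By \eqref{eq:graze}, the $s$-neighborhood of $E_{t,p}$ has volume $O(s)$ as $s\to0$. Hence $\sH^{d-1}(E_{t,p})<\infty$.

Let $x\in\sO\setminus E$ and $y\to x$. For each rational $t>0$, the indicator $\one_{\{\tau^y>t\}}=\one_{\{M_t^y<0\}}$ converges in probability to $\one_{\{\tau^x>t\}}$. Thus $\tau^y\to\tau^x$ in probability, with values in $[0,\infty]$, and $u(y)\to u(x)$ by Lemma \ref{lem:compare}. This proves (1), and shows that $u$ is measurable.

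Lemma \ref{lem:compare} and \eqref{eq:exit} give
\[
\int_\sO|u(x)-u'(x+z)|\,dx\le C(|z|+\Delta).
\]
The case $\Delta=0$ is the $BV$ estimate, and the case $z=0$ is the stability estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fichera}]
Put $\rho:=-\dd$, which is $C^2$ near $\partial\sO$. Let $B:=b-\frac12\dv a$ and $\Sigma^0:=\partial\sO\setminus\Sigma_3$.

\setcounter{step}{0}
\begin{step}[The equation]
The Dirichlet problem for the uniformly elliptic operator $A_\eps=r-L_\eps$ has a solution $u_\eps\in C^2(\sO)\cap C(\bar\sO)$ \cite[Theorem 6.13]{GT}. By It\^o's formula, $u_\eps$ is the stochastic representation for the pair $((\sigma,\eps I),b)$. So the $u_\eps$ are uniformly bounded, and $u_\eps\to u^*$ in $L^1(\sO)$ by \eqref{eq:stab}. Hence $Au^*=f$ in the sense of distributions. For non-negative $\chi\in C_c^\infty(\sO)$,
\begin{equation}\label{eq:energy}
\int\chi|Vu_\eps|^2\le\int u_\eps^2L_\eps^*\chi-2\int\chi u_\eps L_\eps u_\eps\le C.
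\end{equation}
Therefore $V_ku^*\in L^2_{\loc}(\sO)$.
\end{step}

\begin{step}[The boundary condition]
The $C^1$ vector field $a\nabla\rho$ vanishes on $\Sigma^0$, so its tangential derivatives vanish almost everywhere on $\Sigma^0$. The function $a\nabla\rho\cdot\nabla\rho$ is non-negative on both sides of $\partial\sO$, so its normal derivative vanishes on $\Sigma^0$. Consequently,
\begin{equation}\label{eq:char}
\dv(a\nabla\rho)=0\quad\hbox{and}\quad L\rho=\ff\qquad\hbox{almost everywhere on }\Sigma^0.
\end{equation}
Suppose that $x_0\in\Sigma_3$, or that $x_0\in\Sigma^0$ and $L\rho(x_0)<0$. For large $K$ and small $\kappa>0$, the function $\phi:=\rho-K\rho^2+\kappa|x-x_0|^2$ satisfies $L\phi\le-c_0<0$ and $\phi\ge\kappa|x-x_0|^2$ on $\bar\sO\cap\bar B_s(x_0)$, for some $s>0$. If $\vartheta$ is the exit time from $\sO\cap B_s(x_0)$, then It\^o's formula gives
\[
c_0\,\EE\vartheta+\kappa s^2\,\PP(\vartheta<\tau^x)\le\phi(x),\qquad x\in\sO\cap B_s(x_0).
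\]
So $\tau^x\to0$ in probability and $u^*(x)\to g(x_0)$ as $x\to x_0$. By \eqref{eq:char}, the trace of $u^*$ equals $g$ almost everywhere on $\Sigma_2\cup\Sigma_3$.
\end{step}

\begin{step}[Uniqueness]
Let $w$ be the difference of two solutions, and let $w^+$ be its trace. Apply Lemma \ref{lem:chain} to smooth convex approximations of the absolute value. This gives $L|w|\ge r|w|$ in the sense of distributions.

For $0<2\lambda<\delta$, with $\delta$ small, put
\[
\kappa_\delta(s):=\frac2\delta\Bigl(1-\frac s\delta\Bigr)^+,\qquad\zeta_\lambda(s):=\Bigl(\frac s\lambda-1\Bigr)^+\wedge1,\qquad\phi:=\int_0^\rho\zeta_\lambda\kappa_\delta\,ds.
\]
Then $\phi\ge0$ belongs to $W^{2,\infty}$ and has compact support in $\sO$. We have $L^*\phi=\frac12\dv(a\nabla\phi)-\dv(B\phi)$ and $\kappa_\delta'\le0$. Hence
\begin{multline*}
(r-\|\dv B\|_\infty)\int|w|\phi\le\frac12\int|w|\,(\zeta_\lambda'\kappa_\delta)(\rho)\,a\nabla\rho\cdot\nabla\rho\\
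+\int|w|\,(\zeta_\lambda\kappa_\delta)(\rho)\bigl(\tfrac12\dv(a\nabla\rho)-B\cdot\nabla\rho\bigr).
\end{multline*}
Averages of a $BV$ function across thin boundary layers converge in $L^1(\partial\sO)$ to its trace \cite[Chapter 3]{AFP}. As $\lambda\to0$, the first term on the right therefore tends to $\delta^{-1}\int_{\partial\sO}|w^+|\,an\cdot n$, which is zero. Now let $\delta\to0$ and use \eqref{eq:char}:
\[
(r-\|\dv B\|_\infty)\int_\sO|w|\le-\int_{\Sigma^0\setminus\Sigma_2}|w^+|\,\ff\,d\sH^{d-1}\le0.
\]
We may assume that $r_0\ge\|\dv B\|_\infty$, and so $w=0$.\qedhere
\end{step}
\end{proof}

\section{Elliptic obstacle problem}\label{sec:OP}
Theorem \ref{thm:FB} follows from a local statement. Since no second derivatives are available, we must also show that $Lw$ vanishes almost everywhere on the contact set.

\begin{prop}\label{prop:local}
Let $U\subset\RR^d$ be open, and let $w,F\in BV_{\loc}(U)\cap L^\infty_{\loc}(U)$, with $w\ge0$ and $|Vw|\in L^2_{\loc}(U)$. Suppose that $Lw=F-k$, where $k\in L^\infty_{\loc}(U)$ is non-negative and vanishes almost everywhere on $\{w>0\}$. Then $k=F\one_{\{w=0\}}$ and $k\in BV_{\loc}(U)$.
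\end{prop}

\begin{proof}
Put $S:=\{w=0\}$ and $G:=F-k$, and write $[v]:=v(x)-v(y)$ for any function $v$. Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and support $K$, and let $\phi:=\chi(x)\chi(y)\eta_\eps$. By \eqref{eq:eta},
\begin{equation}\label{eq:wBV}
\iint_{K\times K}\eta_\eps\bigl(|[w]|+|[F]|\bigr)\le C\eps.
\end{equation}
Choose smooth convex functions $\beta_\delta$ which vanish on $(-\infty,0]$ and have slope one on $[\delta,\infty)$. Take both coefficient pairs in $\sL$ equal to $(\sigma,b)$. Applying Lemma \ref{lem:chain} in each variable separately, we obtain
\[
\sL\beta_\delta([w])=\beta_\delta'([w])[G]+\tfrac12\beta_\delta''([w])\,|[Vw]|^2
\]
in the sense of distributions on $U\times U$. Test this with $\phi$. By Lemma \ref{lem:kernel} and \eqref{eq:wBV},
\begin{equation}\label{eq:kato}
\iint\phi\,\beta_\delta'([w])[G]+\frac12\iint\phi\,\beta_\delta''([w])\,|[Vw]|^2\le C\eps,
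\end{equation}
where $C$ is independent of $\delta$ and $\eps$. We now let $\delta\to0$ with $\eps$ fixed.

Almost everywhere on $\{[w]>0\}$ we have $k(x)=0$. Also $k(y)=0$ unless $w(y)=0$. Thus the first integral in \eqref{eq:kato} tends to
\[
\iint\phi\,\one_{\{[w]>0\}}[F]+\iint\phi\,\one_{S^c}(x)k(y).
\]
The second integrand in \eqref{eq:kato} is non-negative, so we may restrict it to $y\in S$. There $w(y)=0$ and $Vw(y)=0$ almost everywhere, by Lemma \ref{lem:chain}. The same lemma gives
\[
0\le\tfrac12\beta_\delta''(w)|Vw|^2=L\beta_\delta(w)-\beta_\delta'(w)G\longrightarrow G-\one_{S^c}G=\one_SG
\]
in the sense of distributions. In particular, $\one_SG\ge0$. Since $x\mapsto\int_S\phi(x,y)\,dy$ is a test function, \eqref{eq:wBV} and \eqref{eq:kato} yield
\begin{equation}\label{eq:two}
\iint\phi\,\one_{S^c}(x)k(y)+\iint\phi\,\one_S(x)G(x)\one_S(y)\le C\eps.
\end{equation}
Both terms are non-negative. As $\eps\to0$, the second tends to $\int\chi^2\one_SG$. Therefore $G=0$ almost everywhere on $S$, that is, $k=F\one_S$.

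It follows that $|[k]|\le|[F]|+\one_{S^c}(x)k(y)+\one_{S^c}(y)k(x)$. By \eqref{eq:wBV}, \eqref{eq:two} and the symmetry of $\phi$, we have $\iint\phi\,|[k]|\le C\eps$. A standard mollifier $\omega_\eps$ satisfies $|\nabla\omega_\eps|\le C\eta_\eps/\eps$ and $\int\nabla\omega_\eps=0$. Hence $\nabla(k*\omega_\eps)$ stays bounded in $L^1$ on compact subsets of the interior of $\{\chi=1\}$. This proves that $k\in BV_{\loc}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FB}]
Mollify $\psi$ and subtract a small constant. This gives smooth functions $\psi_\eps$, with $\psi_\eps\le g$ on $\partial\sO$, which converge to $\psi$ uniformly and in $C^2_{\loc}(U)$. Let $v_\eps$ be the value function for $A_\eps$ and $\psi_\eps$. Changing the obstacle changes the value by at most the uniform distance between the obstacles. So $v_\eps\to v^*$ boundedly in $L^1(\sO)$, by \eqref{eq:stab}.

We use the classical theory for uniformly elliptic operators and smooth obstacles \cite{BL,Fr}. It shows that $v_\eps$ belongs to $W^{2,p}_{\loc}(\sO)\cap C(\bar\sO)$ for all $p<\infty$, and solves the obstacle problem almost everywhere. Hence
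\[
k_\eps:=A_\eps v_\eps-f=(A_\eps\psi_\eps-f)\one_{\{v_\eps=\psi_\eps\}}\ge0.
\]
The functions $k_\eps$ are locally uniformly bounded on $U$. They converge weakly to $k:=Av^*-f$, which is therefore non-negative and locally bounded. They tend to zero in measure on $\{v^*>\psi\}$, so $k$ vanishes there. As in \eqref{eq:energy}, we have $V_kv^*\in L^2_{\loc}(U)$.

The function $w:=v^*-\psi\ge0$ lies in $BV(\sO)$ by Theorem \ref{thm:BV}, and $Lw=F-k$ with $F:=rw+A\psi-f\in BV_{\loc}(U)$. Proposition \ref{prop:local} gives \eqref{eq:EEP} and $k\in BV_{\loc}(U)$. Where the locally Lipschitz function $A\psi-f$ is positive, $\one_{\{v^*=\psi\}}=k/(A\psi-f)$ is locally in $BV$.
\end{proof}

\section{Parabolic terminal/boundary value and obstacle problems}\label{sec:par}

\begin{proof}[Proof of Theorem \ref{thm:par}]
Constants may now depend on $T$.

\setcounter{step}{0}
\begin{step}[Regularity in space]
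Repeat the proof of Lemma \ref{lem:compare} with $\varrho:=\tau\wedge\tau'\wedge H$, stopping all times and integrals at $H$. On $B\cap\{\tau\wedge\tau'>H\}$, the final rewards are the discounted values of $g_T(X_H)$ and $g_T(X'_H)$, which differ by at most $CN$. On $B\cap\{\tau\wedge\tau'\le H\}$, the earlier argument applies once $g_T$ is replaced by $g$. This replacement costs nothing unless exactly one of $\tau$ and $\tau'$ exceeds $H$. Therefore
\begin{multline*}
|u(t,x)-u'(t,y)|\le C\Bigl(|x-y|+\Delta+\EE\bigl|\one_{\{\tau>H\}}-\one_{\{\tau'>H\}}\bigr|\\
+\int_0^H\EE\bigl|\one_{\{\tau>s\}}-\one_{\{\tau'>s\}}\bigr|\,ds\Bigr).
\end{multline*}
As before, \eqref{eq:graze} shows that $u(t,\cdot)$ is continuous almost everywhere, and \eqref{eq:exit} proves (1).
\end{step}

\begin{step}[Regularity in time]
Let $0\le H<H'\le T$. Given a rule $\theta$ for the horizon $H$, use for the horizon $H'$ the rule equal to $\theta$ on $\{\theta<\tau\wedge H\}$ and to $\infty$ elsewhere. The two rewards differ only on the event $\{\theta\ge H,\ \tau>H\}\in\mathscr{F}_H$. On that event, semiconvexity and It\^o's formula give
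\[
\EE\bigl[e^{-r(\tau\wedge H')}g_T(X_{\tau\wedge H'})\,\big|\,\mathscr{F}_H\bigr]\ge e^{-rH}g_T(X_H)-C(H'-H).
\]
The payoff $g$ is received in place of $g_T$ only if $H<\tau\le H'$. Hence
\[
H\longmapsto u(T-H,x)+CH+C\,\PP(\tau^x\le H)
\]
is bounded and non-decreasing. It follows that $u$ is measurable on $Q$, and that the total variation of $u(\cdot,x)$ is bounded uniformly in $x$. Together with (1), this proves (2).
\end{step}

\begin{step}[The contact set]
Choose smooth obstacles $\psi_j\to\psi$ as in the proof of Theorem \ref{thm:FB}. Choose $\chi_j\in C_c^\infty(\sO)$ with $0\le\chi_j\uparrow1$, and put
\[
g_{T,j}:=\max\{\psi_j,\ \chi_jg_T+(1-\chi_j)g\}.
\]
These terminal data equal $g$ on $\partial\sO$, dominate $\psi_j$, and converge boundedly to $g_T$ on $\sO$. So the corresponding value functions converge boundedly to $v_p^*$. By (1), we can choose $\eps_j\to0$ so that the value functions $v_j$ for these data and the operators $A_{\eps_j}$ converge to $v_p^*$ in $L^1(Q)$.

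By the classical theory \cite{BL,Fr}, each $v_j$ is a strong solution of its obstacle problem in the interior of $Q$. The passage to the limit in the proof of Theorem \ref{thm:FB} now applies on $(0,T)\times U$, with $L$ replaced by $\partial_t+L$. This operator comes from an admissible pair on $\RR^{1+d}$. By (2), we may apply Proposition \ref{prop:local} to $w:=v_p^*-\psi$, and (3) follows.\qedhere
\end{step}
\end{proof}

\appendix

\section{Square roots of non-negative matrices}
That $\sqrt a$ is Lipschitz is due to Freidlin \cite{Fre} and to Phillips and Sarason \cite{PS}. We also need a bound on $c$.

\begin{lem}\label{lem:sqrt}
If $a\in W^{2,\infty}(\RR^d)$ is non-negative definite and $\sigma=\sqrt a$, then $\sigma$ and $c$ belong to $W^{1,\infty}(\RR^d)$, with norms controlled by $d$ and $\|a\|_{W^{2,\infty}}$.
\end{lem}

\begin{proof}
Suppose first that $a$ is smooth and positive definite. At a given point, work in an orthonormal basis in which $\sigma$ is diagonal, with eigenvalues $\lambda_i$. A non-negative function satisfies $|\nabla\phi|^2\le2\|\nabla^2\phi\|_\infty\phi$. Applying this to $a(e_i\pm e_j)\cdot(e_i\pm e_j)$ gives $|\partial_ka^{ij}|\le C(\lambda_i+\lambda_j)$. Differentiating $\sigma^2=a$ once, we get
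\[
(\partial_k\sigma)_{ij}=\frac{\partial_ka^{ij}}{\lambda_i+\lambda_j},
\]
which is bounded. Differentiating again gives $\sigma\,\partial_{kl}\sigma+\partial_{kl}\sigma\,\sigma=P$, where the matrix
\[
P:=\partial_{kl}a-\partial_k\sigma\,\partial_l\sigma-\partial_l\sigma\,\partial_k\sigma
\]
is bounded. Hence $(\partial_{kl}\sigma\,\sigma)_{ij}=P_{ij}\lambda_j/(\lambda_i+\lambda_j)$ is bounded, and $(\partial_k\sigma)\sigma$ is Lipschitz. So is $c_i=\sum_k((\partial_k\sigma)\sigma)_{ik}$.

In general, mollify $a$ and add $\delta I$. As $\delta\to0$, the square roots converge uniformly and their gradients converge weak-$*$, so the bounds pass to the limit.
\end{proof}

\section{A chain rule for weak solutions}
We use Friedrichs' commutator lemma \cite[Lemma II.1]{DL}. It states that if $V$ is a Lipschitz vector field and $v\in L^2_{\loc}$, then $V(v*\omega_\delta)-(Vv)*\omega_\delta\to0$ in $L^2_{\loc}$.

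\begin{lem}\label{lem:chain}
Let $w\in L^\infty_{\loc}(U)$, with $V_kw\in L^2_{\loc}(U)$ for all $k$ and $Lw=G\in L^\infty_{\loc}(U)$. For every $\beta\in C^\infty(\RR)$,
\[
V_k\beta(w)=\beta'(w)V_kw,\qquad L\beta(w)=\beta'(w)G+\tfrac12\beta''(w)|Vw|^2.
\]
If $w\ge0$, then $V_kw=0$ almost everywhere on $\{w=0\}$.
\end{lem}

\begin{proof}
We have $L=\frac12\sum_kV_k^2+V_0$, where $V_0:=(b-c/2)\cdot\nabla$ is Lipschitz. Put $w_\delta:=w*\omega_\delta$ and $v_{k,\delta}:=(V_kw)*\omega_\delta$. By the commutator lemma, $V_kw_\delta\to V_kw$ in $L^2_{\loc}$, which gives the first identity. Also
\[
G_\delta:=\tfrac12\sum_kV_kv_{k,\delta}+V_0w_\delta\longrightarrow G\quad\hbox{in }L^2_{\loc}.
\]
Multiplying by $\beta'(w_\delta)$, we obtain
\[
\tfrac12\sum_kV_k\bigl(\beta'(w_\delta)v_{k,\delta}\bigr)+V_0\beta(w_\delta)=\beta'(w_\delta)G_\delta+\tfrac12\beta''(w_\delta)\sum_kv_{k,\delta}V_kw_\delta.
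\]
Letting $\delta\to0$ gives the second identity. If $w\ge0$, apply the first identity to the functions $\beta_\delta$ from the proof of Proposition \ref{prop:local}. In the limit, $V_kw=\one_{\{w>0\}}V_kw$.
\end{proof}

\end{document}
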